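\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ust}{u_{\textup{st}}}
\newcommand{\ucw}{u_{\textup{cw}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\eps}{\varepsilon}

\title{Unknotting numbers of $2$-spheres via spun tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joseph, Klug, Ruppik and Schwartz proved that the stabilization number of a $2$-knot exceeds its Casson-Whitney number by at most one. We give a short, self-contained proof, which reduces the theorem to crossing changes in a classical tangle. The same argument shows that no extra stabilization is needed when the Casson-Whitney number is at least two.
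\end{abstract}

\maketitle

\section{Introduction and Motivation}

This paper concerns two ways of unknotting a $2$-sphere $K\subset S^4$. One can attach $1$-handles until the surface bounds a handlebody, and the least number required is the \emph{stabilization number} $\ust(K)$. One can also move $K$ to the unknot by a regular homotopy, and the least number of Whitney moves required is the \emph{Casson-Whitney number} $\ucw(K)$. Our aim is a simple proof of the following theorem of Joseph, Klug, Ruppik and Schwartz \cite[Theorem 1.1]{JKRS}.

\begin{theorem}\label{thm:main}
Every $2$-knot $K$ satisfies $\ust(K)\le \ucw(K)+1$.
\end{theorem}

They ask whether the $+1$ can be dropped \cite[Section 7, Question 1]{JKRS}. Our proof gives the following with no further work.

\begin{theorem}\label{thm:sharp}
If $\ucw(K)\ge 2$, then $\ust(K)\le\ucw(K)$.
\end{theorem}

The case $\ucw(K)=1$ of their question is \cite[Theorem 1.2]{JKRS}, whose proof is repaired in a recent preprint of Dukes \cite{Dukes}. We do not use that result, but together with Theorem~\ref{thm:sharp} it gives $\ust\le\ucw$ for all $2$-knots. For the analogous inequality with topological unknotting, see Jab{\l}onowski \cite[Proposition 1.3]{Jab}.

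We start as in \cite{JKRS}. A regular homotopy with $n$ Whitney moves passes through a standard immersed sphere $\Sigma_n$. Tubing its double points together along one system of arcs gives an $n$-fold stabilization of $K$, and another system gives an unknotted surface. The difficulty is to compare the two. In \cite{JKRS} this is done with the sequence of tubed surfaces from Singh's proof of \cite[Theorem 1.4]{Singh}. That proof uses a tube swap lemma, a tube move lemma, and a separate analysis of crossed Whitney moves, and it proceeds largely by movies of surfaces.

Here we identify all the tubed surfaces at once. Each arises by spinning an $n$-string tangle, adding the axis of the spin, and smoothing the double points. After one stabilization such a surface is insensitive to crossing changes in the tangle, and for $n\ge2$ it already is a stabilization. The local fact behind all three statements is Lemma~\ref{lem:smooth}, whose proof consists of finding the one critical point of an explicit function.

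Several ingredients have precedents. Lemma~\ref{lem:finger} is known from \cite{Singh} and \cite[Proposition 3.4]{JKRS}. Lemma~\ref{lem:smooth} refines the tube swap lemma \cite[Lemma 3.1]{Singh} by naming a common stabilization. Reusing one handle to change crossings one at a time is the method of Baykur and Sunukjian for rim surgery \cite{BS}, and a handle is reused in \cite{JKRS} as well. The exchange of sheets in Proposition~\ref{prop:model} plays the role of the twist of Schneiderman and Teichner \cite[Lemma 3.9]{ST}, used in \cite{JKRS} for $n=1$. We obtain it from a symmetry of the standard twin of Montesinos \cite{Mon}. None of these results is assumed below.

We work in the smooth category and round all corners. Surfaces are closed, oriented, and immersed in $S^4$ with transverse double points. The words ``component'' and ``connected'' refer to the domain of the immersion. We write $\cong$ for ambient isotopy, $U$ for the unknotted sphere, and $\pi S$ for $\pi_1(S^4-S)$.

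\section{Background}

This section recalls standard material; see \cite{Boyle} for $1$-handles and \cite{Casson,FQ} for finger moves.

\subsection{The stabilization number}

A \emph{guiding arc} for a surface $S$ is an embedded arc that meets $S$ only at its endpoints, normally and away from the double points. Thicken it to a $1$-handle $I\times D^2$ meeting $S$ in $\partial I\times D^2$, compatibly with the orientation of $S$. Replacing these two disks by $I\times\partial D^2$ is a \emph{stabilization} of $S$. Up to isotopy, the result depends only on the isotopy class of the guiding arc. An embedded surface is \emph{unknotted} if it bounds an embedded handlebody, and $\ust(K)$ is the least number of stabilizations that make $K$ unknotted.

\begin{lemma}\label{lem:arcs}
Suppose that $\pi S$ is abelian and is generated by meridians of components $S_1$ and $S_2$, possibly equal. Then any two systems of $k$ disjoint guiding arcs from $S_1$ to $S_2$ are isotopic.
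\end{lemma}

\begin{proof}
Slide the ends along $S$ until they agree. Corresponding arcs now differ by an element of $\pi S$, which we remove by swinging the ends around the two meridians. A generic homotopy of arcs in a $4$-manifold is an isotopy.
\end{proof}

In particular, attaching any number of $1$-handles to $U$ gives an unknotted surface. Also, if $F$ is connected and $\pi F$ is generated by a meridian, then $F$ has just one stabilization up to isotopy. We denote it by $F^+$.

\subsection{The Casson-Whitney number}\label{sec:cw}

A \emph{finger} on an embedded surface $S$ is a thin $3$-ball $B$ that follows a guiding arc and meets $S$ in a disk $D\subset\partial B$ at one end and a short arc $\delta$ at the other. Its tip is the normal disk bundle $\delta\times D^2$ of $S$ over $\delta$. The \emph{finger move} replaces $D$ by the rest of $\partial B$, creating double points of opposite signs at the ends of $\delta$. Again the result depends only on the isotopy class of the guiding arc. The inverse operation is a \emph{Whitney move}.

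A generic regular homotopy from $K$ to $U$ consists of isotopies, $n$ finger moves and $n$ Whitney moves, and $\ucw(K)$ is the least possible $n$. By general position, the finger moves can be performed first and simultaneously, and the Whitney moves last and simultaneously \cite[Section 4.1]{Quinn}. The sphere in the middle is then obtained from each of $K$ and $U$ by $n$ disjoint finger moves. By Lemma~\ref{lem:arcs} applied to $U$, it depends only on $n$ up to isotopy. We call it $\Sigma_n$.

\section{Tubing and smoothing}

We use two familiar ways of removing double points.

\begin{definition}
A \emph{tubing arc} for $S$ is an embedded arc $\gamma$ in the domain of $S$ that joins preimages of two double points of opposite signs and contains no other preimage of a double point. Near its image there are coordinates $(z,w)\in\CC^2$ with
\[
S=\{w=0\}\cup\{z=\pm1\},\qquad \gamma=[-1,1]\times\{0\}.
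\]
\emph{Tubing} along $\gamma$ replaces $\{\pm1\}\times D^2$ by $[-1,1]\times\partial D^2$, and gives an oriented surface $S_\gamma$. Its isotopy class depends only on that of the tubing arc. A \emph{tubed surface} of $S$ is the result of tubing along disjoint arcs that pair off all the double points.
\end{definition}

\begin{definition}
Near a double point, choose complex coordinates $(u,v)$ in which the two oriented sheets are the coordinate axes. (The chart may reverse the orientation of $S^4$.) \emph{Smoothing} the double point replaces $\{uv=0\}$ by $\{uv=\eps\chi\}$, where $\chi$ is a bump function equal to $1$ near the origin and $\eps>0$ is small. Equivalently, the two disks in a small $4$-ball are replaced by a Hopf band pushed in from its boundary. Up to isotopy, the result does not depend on the choices.
\end{definition}

\begin{lemma}\label{lem:finger}
If $\Sigma$ is obtained from an embedded surface $S$ by $n$ disjoint finger moves, then some tubed surface of $\Sigma$ is an $n$-fold stabilization of $S$.
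\end{lemma}

\begin{proof}
For each finger $B$, tube along its arc $\delta$. This replaces $\partial B$ by the boundary of the solid torus obtained by drilling $\delta$ out of $B$. The solid torus meets $S$ only in $D$, and it is a collar of $D$ with one $1$-handle attached.
\end{proof}

\begin{lemma}\label{lem:smooth}
Smoothing the two double points at the ends of a tubing arc $\gamma$ gives a stabilization of $S_\gamma$.
\end{lemma}

\begin{proof}
Use the coordinates above, with $z=x+iy$ and $w=re^{i\theta}$. Rescale $x$ by $\sqrt{1+r^2}$, so that the sheets $\{z=\pm1\}$ become $\{y=0,\ x^2=1+r^2\}$. Choose a nonincreasing function $\lambda(r)$ equal to $1$ for $r\le2$ and to $0$ for $r\ge3$, and put
\[
g_s=1+r^2-x^2-s\lambda(r)+iy,\qquad 0\le s\le2.
\]
Then $\{wg_0=0\}$ is $S$ and $\{wg_2=0\}$ is $S_\gamma$. Since the two double points have opposite signs, we may assume, after conjugating $z$ or $w$ if necessary, that the equation $wg_0=0$ induces the given orientation on all three sheets. The map $wg_s$ is a submersion along its zero set except where $w=g_s=0$, and all such points lie on $\gamma$.

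Let $\chi$ be a bump function equal to $1$ on the ball $N$ of radius $2$ about the origin. For small $\eps>0$, consider the compactly supported deformation
\[
F_s=\{wg_s=\eps\chi\}.
\]
The surface $F_2$ is a small perturbation of $S_\gamma$, so is isotopic to it. The surface $F_0$ is the smoothing of $S$ at both ends of $\gamma$, because $(w,g_0)$ are coordinates near each end. By compactness, for $\eps$ small enough every $F_s$ is cut out transversely outside the interior of $N$. Inside $N$ the equation reads
\[
y=-\frac{\eps\sin\theta}{r},\qquad s=1+r^2-x^2-\frac{\eps\cos\theta}{r},\qquad r>0.
\]
The first equation defines an embedded $3$-manifold with coordinates $(x,r,\theta)$. The second presents the surfaces $F_s$ as the level sets of a function on it. This function has exactly one critical point, at
\[
x=0,\qquad \theta=\pi,\qquad 2r^3=\eps .
\]
Its value there is $1+3r^2\in(0,2)$, and its Hessian is $\operatorname{diag}(-2,\,6,\,-2r^2)$. So as $s$ decreases from $2$ to $0$, the surface $F_s$ changes by isotopy and by the attachment of a single $1$-handle. The handle respects orientations, since all the $F_s$ are oriented by their equations.
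\end{proof}

\section{Relating the two unknotting numbers}

Write $S^4=\CC^2\cup\{\infty\}$ and $U=\{w=0\}\cup\{\infty\}$, and let $H=\CC\times[0,\infty)$. An \emph{$n$-string tangle} $T$ is a union of $n\ge1$ disjoint oriented arcs, properly embedded in $H$, whose doubles across $\partial H$ are smooth. Closed components are not allowed. Isotopies of tangles may move the endpoints in $\partial H$.

\begin{definition}
For a tangle $T$, let
\[
X(T)=U\cup\{(z,w):(z,|w|)\in T\}.
\]
Each string spins to a sphere that meets $U$ at the two endpoints of the string. We orient these spheres so that initial points are positive double points and terminal points are negative ones. Let $R(T)$ be the connected embedded surface obtained by smoothing all double points of $X(T)$. Isotopic tangles give isotopic surfaces.
\end{definition}

\begin{lemma}\label{lem:group}
The group $\pi R(T)$ is generated by a meridian.
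\end{lemma}

\begin{proof}
The complement of $X(T)$ is $(\operatorname{int}H-T)\times S^1$. Its group is generated by the meridians of the strings and a central meridian $t$ of $U$. In a $4$-ball, the complement of two transverse disks retracts to the Hopf link complement, with group $\ZZ^2$. The complement of the pushed-in Hopf band has group $\ZZ$, generated by a meridian. By van Kampen's theorem, smoothing a double point therefore just identifies the meridians of its two sheets. So in $\pi R(T)$ every positive meridian of a string is conjugate to the central element $t$, and hence equals $t$.
\end{proof}

Suppose that an embedded arc $\beta\subset\partial H$ joins the initial point of one string to the terminal point of another, and otherwise misses $T$. Joining these strings along $\beta$ and lifting $\beta$ slightly off $\partial H$ gives a tangle $T_\beta$ with one string fewer. The lifted arc spins to the tube along $\beta$, so $X(T_\beta)=X(T)_\beta$. Smoothing the other double points and applying Lemmas~\ref{lem:smooth} and~\ref{lem:group}, we obtain
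\begin{equation}\label{eq:join}
R(T)\cong R(T_\beta)^+ .
\end{equation}

\begin{proposition}\label{prop:tangles}
Any two $n$-string tangles $T$ and $T'$ satisfy $R(T)^+\cong R(T')^+$. If $n\ge2$, then $R(T)\cong R(T')$.
\end{proposition}

\begin{proof}
The tangles are related by isotopies and crossing changes, so for the first claim we may assume that they differ by one crossing change. Consider the moment at which two strands meet. Since the strings are arcs, we can follow one of the strands from the meeting point to an endpoint $e\in\partial H$ without returning to the meeting point. Shrink this segment by an ambient isotopy of $H$, dragging the other strand along.

Now $T$ and $T'$ differ only in a short horizontal segment just above $\partial H$, which passes on one side of $e$ in $T$ and on the other side in $T'$. Delete this segment and drop the two loose ends to $\partial H$. The result is an $(n+1)$-string tangle $Q$ with $T=Q_\beta$ and $T'=Q_{\beta'}$, where $\beta$ and $\beta'$ pass on the two sides of $e$. By \eqref{eq:join},
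\[
R(T)^+\cong R(Q)\cong R(T')^+ .
\]

For the second claim, let $T$ and $T'$ be arbitrary with $n\ge2$. Choose an arc $\beta$ joining two strings of $T$ and an arc $\beta'$ joining two strings of $T'$. Then \eqref{eq:join} and the first claim give
\[
R(T)\cong R(T_\beta)^+\cong R(T'_{\beta'})^+\cong R(T'). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:model}
For $n\ge1$, every tubed surface of $\Sigma_n$ is carried by a diffeomorphism of $S^4$ to $R(T)$ for some $n$-string tangle $T$.
\end{proposition}

\begin{proof}
A semicircle spins to the round sphere $P=\{y=0,\ x^2+|w|^2=1\}$. Let $C_\pm$ be the immersed sphere obtained from $U\cup P$ by keeping the double point of sign $\pm$ and smoothing the other.

\smallskip
\emph{Step 1: $\Sigma_n$ is the connected sum of $n$ copies of $C_+\cs C_-$.}
Take the tangle of two semicircles side by side, both oriented from left to right. Smoothing the double points at the two inner ends gives $C_+\cs C_-$. Tubing along the segment between these ends gives a copy of $U\cup P$. By Lemma~\ref{lem:smooth}, $C_+\cs C_-$ is a stabilization of $U\cup P$. The handle joins $U$ to $P$, since the result is connected.

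The group $\pi(U\cup P)=\ZZ^2$ is generated by the two meridians, so by Lemma~\ref{lem:arcs} we may use any handle from $U$ to $P$. Choose one that extends the ball $\{y=0,\ x^2+|w|^2\le1\}$ to a finger on $U$. This shows that $C_+\cs C_-\cong\Sigma_1$. Performing $n$ finger moves in disjoint balls gives the claim.

\smallskip
\emph{Step 2: the two sheets at any double point of $\Sigma_n$ are exchanged by a diffeomorphism of $(S^4,\Sigma_n)$ that is the identity near the other double points.}
The round spheres $U$ and $P$ meet orthogonally, so inversion centered at the double point of $C_\pm$ turns them into orthogonal planes. In oriented orthonormal coordinates $u,v\in\CC$ on these planes,
\[
C_\pm=\{uv=\eps\chi\}\cup\{\infty\},
\]
where we take $\chi$ to be radial. The map $(u,v)\mapsto(v,u)$ preserves $C_\pm$ and exchanges its sheets at $\infty$. It also preserves the orientations of $C_\pm$ and $S^4$. By the disk theorem for pairs, we can therefore isotope it, preserving $C_\pm$ and staying away from the double point, to be the identity on the ball where the connected sum is formed. Extend it by the identity over the other summands.

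\smallskip
\emph{Step 3: the tangle.}
Let $\Delta$ consist of $2n$ semicircles side by side, spinning to spheres $P_1,\dots,P_{2n}$. By Step 1, $\Sigma_n$ is obtained from $X(\Delta)$ by smoothing the initial points of $n$ strings and the terminal points of the other $n$. Its domain is thus $U$ with $2n$ small disks replaced by disks $D_j$, where $D_j$ consists of a smoothing annulus and the rest of $P_j$. Each $D_j$ contains exactly one preimage $p_j$ of a double point, and the other preimage lies in $U$.

Consider any system of tubing arcs that pairs off the double points. After diffeomorphisms from Step 2, all the arcs end at the preimages in $U$. They then miss the points $p_j$, so we can push them radially away from $p_j$ and out of $D_j$. We may also assume that they miss $\infty$. They are now disjoint arcs in $\partial H$ that pair off the unsmoothed endpoints of $\Delta$. Joining the strings of $\Delta$ along them gives an $n$-string tangle $T$. No closed component appears, because each string has only one unsmoothed endpoint. Tubing turns $X(\Delta)$ into $X(T)$, whose double points are exactly the ones we smoothed. So the tubed surface is $R(T)$.
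\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Let $n=\ucw(K)$. If $n=0$ then $K$ is unknotted, so assume $n\ge1$. By Section~\ref{sec:cw} and Lemma~\ref{lem:finger}, $\Sigma_n$ has tubed surfaces $F_K$ and $F_U$ that are $n$-fold stabilizations of $K$ and $U$ respectively. By Propositions~\ref{prop:model} and~\ref{prop:tangles}, a diffeomorphism of $S^4$ carries $F_K^+$ to $F_U^+$. The latter bounds a handlebody, hence so does the former, and $\ust(K)\le n+1$. If $n\ge2$, the same propositions give a diffeomorphism carrying $F_K$ to $F_U$, and $\ust(K)\le n$.
\end{proof}

\section{Questions}

\begin{enumerate}
\item The proof shows that $R(T)$ is unknotted whenever $T$ has at least two strings. Is the torus $R(T)$ smoothly unknotted for every $1$-string tangle $T$?
\item If two arbitrary $2$-knots are related by a regular homotopy with $n$ Whitney moves, do they become isotopic after $n$ stabilizations of each? Proposition~\ref{prop:model} uses the fact that one of the two is unknotted.
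\end{enumerate}

\end{document}
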